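# Optimal negative Goos-Hänchen shift of a finite beam in cavity magnomechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a cavity magnomechanical system, a control field can reverse the Goos-Hänchen shift (GHS) of a microwave probe. Existing predictions use the stationary phase formula, which diverges near a zero of reflection and does not tell how far a real beam can be moved. Here we study the largest negative GHS of a Gaussian beam of waist $w$ whose reflected power fraction is $\eta$. We prove that a passive structure with forward-moving modes cannot displace the centroid backward by more than $(w/\pi)\sqrt{2\ln(1/\eta)}$, nor by more than $w(1-\eta)/(\sqrt{2\pi}\,\eta)$. Both constants are optimal. At low reflectance we obtain three terms of the optimum, the second being fixed by the first zero of the Airy function. A stack of driven magnomechanical cavities approaches the optimum at every $\eta$. It can therefore exceed any given number of waists, whereas a simple reflection zero yields half a waist. For wide TE beams, the upper limit extends to all passive nonmagnetic multilayers.

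## I. INTRODUCTION

In cavity magnomechanics, microwave photons couple to the magnons of an yttrium iron garnet (YIG) sphere, and magnetostriction couples these magnons to phonons [1,2]. A control field that drives the magnons sets the strength of the second coupling. It thereby changes both the amplitude and the phase of a reflected probe.

The angular dependence of this phase displaces the reflected beam along the mirror, an effect known as the Goos-Hänchen shift (GHS) [3,4]. Waseem, Irfan, and Qamar predicted that the control field can make the GHS negative, with the largest values where the reflection nearly vanishes [5]. The scheme was later extended to $\mathcal{PT}$-symmetric [6] and rotating [7] systems. These predictions rest on the stationary phase formula, which describes an infinitely wide beam.

A finite width is known to restrict the shift [8]. Götte and Dennis showed how it removes the divergence at a reflection zero [9]; for a Gaussian beam at a simple zero, at most half a waist remains. Berguiga *et al.* likewise found that the shift near critical coupling is a fraction of the beam size [10]. A related question arises for fast light, where a pulse advance must be paid for by out-of-band gain [11,12]. There, Kandic and Bridges obtained a product of negative group delay and bandwidth that grows as the square root of the logarithm of that gain [13]. This type of scaling is thus not new. However, we are not aware of a sharp limit on the centroid of a Gaussian beam, or pulse, at a prescribed output power.

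In this paper, we derive such a limit for the negative GHS. We give two bounds valid at every reflectance and show that their constants cannot be improved. We then show that magnomechanical cavities reach the optimum: one cavity suffices at high reflectance, and a stack does so in general. We also obtain an exact law for the dependence of the beam on the control field.

Section II introduces the model. Section III states and proves the results, and Sec. IV summarizes them together with their limitations.

## II. SYSTEM MODEL AND HAMILTONIAN

We consider $N$ coupled planar cavities stacked along $x$ and closed by a perfect mirror. Each contains a thin layer of noninteracting YIG spheres with subwavelength spacing, driven on the red sideband by a control field. A probe with wave number $k_0$ arrives at an angle $\theta$, so that its central lateral wave number is $k_c=k_0\sin\theta$. Cavity photons move along $z$ with group velocity $v>0$, while magnons and phonons remain on their spheres.

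We linearize the magnon-phonon interaction as in Ref. [5]. In the frame of the probe, with $\hbar=1$ and $J_0=J_N=0$, the Hamiltonian is

$$
\begin{aligned}
H=\sum_j\int dz\,\Big[&a_j^\dagger(\Delta_j-iv\partial_z)a_j-\Omega\,(m_j^\dagger m_j+b_j^\dagger b_j)\\
&+\big(g_{ma}a_j^\dagger m_j+G_jm_j^\dagger b_j+J_ja_j^\dagger a_{j+1}+{\rm H.c.}\big)\Big].
\end{aligned}\tag{1}
$$

Here $a_j$, $m_j$, and $b_j$ are the photon, magnon, and phonon envelopes. The cavity detunings are $\Delta_j$, and $\Omega$ is the detuning of the probe from the mechanical sideband. The coupling $G_j$ is proportional to the steady magnon amplitude produced by the control field.

Let $\kappa_a$, $\kappa_m$, and $\gamma_b$ be the intrinsic decay rates, and let $\kappa_e$ be the coupling rate through the front mirror. The stationary mean fields obey

$$
\begin{aligned}
v\partial_za_j={}&-(\kappa_a+i\Delta_j)a_j-ig_{ma}m_j-iJ_{j-1}a_{j-1}-iJ_ja_{j+1}\\
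&+\delta_{j1}\big(\sqrt{2\kappa_e}E_{\rm in}-\kappa_ea_1\big),\\
(\kappa_m-i\Omega)m_j={}&-ig_{ma}a_j-iG_jb_j,\\
(\gamma_b-i\Omega)b_j={}&-iG_j^*m_j,
\end{aligned}\tag{2}
$$

and the reflected field is $E_{\rm in}-\sqrt{2\kappa_e}\,a_1$. Eliminating $m_j$ and $b_j$ replaces $\kappa_a$ by

$$
\Gamma_j=\kappa_a+\frac{g_{ma}^2}{\kappa_m-i\Omega+|G_j|^2/(\gamma_b-i\Omega)},\qquad {\rm Re}\,\Gamma_j>0.\tag{3}
$$

At $\Omega=0$ this rate is real, and the control field tunes it from $\kappa_a+g_{ma}^2/\kappa_m$ down toward $\kappa_a$.

The incident beam is $E_{\rm in}\propto e^{-z^2/w^2}$. We use the variables $t=z/w$ and $\xi=w(k_c-k)$, where $k$ is the lateral wave number, and measure all rates in units of $v/w$. The reflection coefficient is then

$$
R=\frac{Z-\kappa_e}{Z+\kappa_e},\qquad
Z=\Gamma_1+i\Delta_1-i\xi+\cfrac{J_1^2}{\Gamma_2+i\Delta_2-i\xi+\cfrac{J_2^2}{\ddots}} .\tag{4}
$$

Write $y={\rm Im}\,\xi$. Since ${\rm Re}\,Z>0$ for $y\ge0$, the function $R$ is analytic with $|R|\le1$ in the upper half plane. We call any function with these two properties *passive*.

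The incident power spectrum is $f(\xi)=e^{-\xi^2/2}/\sqrt{2\pi}$. The reflected field, the reflectance, and the centroid shift $S_r$ are given by

$$
E(t)=\int R\sqrt f\,e^{-i\xi t}\frac{d\xi}{\sqrt{2\pi}},\qquad
\eta=\int|E|^2dt,\qquad
s\equiv-\frac{S_r}{w}=-\frac1\eta\int t|E|^2dt.\tag{5}
$$

Thus $s>0$ is a negative GHS, counted in waists. With $\rho=|R|^2$ and $R$ smooth, Parseval's theorem and the Cauchy-Riemann equations give

$$
\eta=\int f\rho\,d\xi,\qquad
\eta s=-\int f\,{\rm Im}(R^*R')\,d\xi=\frac12\int f\,\partial_y\rho\,d\xi.\tag{6}
$$

Near a simple zero, $R\propto\xi_0-i\xi$, and Eq. (6) gives $s={\rm Re}\,\xi_0/(1+|\xi_0|^2)\le1/2$. This is the half-waist limit mentioned above.

## III. RESULTS AND DISCUSSION

Let $s_*(\eta)$ be the supremum of $s$ over all passive $R$ with reflectance $\eta\in(0,1)$. Put $\ell=\sqrt{2\ln(1/\eta)}$, and let $-\alpha=-2.338\ldots$ be the first zero of the Airy function. We prove four statements.

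**(i)** For every $\eta$,

$$
s_*(\eta)\le\min\left\{\frac{1-\eta}{\sqrt{2\pi}\,\eta},\ \frac{\ell}{\pi}\right\}.\tag{7}
$$

**(ii)** Both constants are optimal. As $\eta\to1$, $s_*\sim(1-\eta)/\sqrt{2\pi}$. As $\eta\to0$,

$$
s_*(\eta)=\frac{\ell}{\pi}-\frac{\alpha}{(\pi\ell)^{1/3}}+\frac{3\ln\ell}{\pi\ell}+O\!\left(\frac1\ell\right).\tag{8}
$$

**(iii)** For every $\eta$, the stacks of Sec. II come arbitrarily close to the pair $(\eta,s_*(\eta))$, provided that $N$ is large enough and $\kappa_a$ is small enough.

**(iv)** In the limit $k_0w\to\infty$, no passive nonmagnetic multilayer exceeds $s_*(\eta)$ in TE polarization, even if it is redesigned for each $w$.

For example, Eq. (7) allows a backward shift of at most $0.045w$ at $\eta=0.9$. A full waist requires $\eta\le e^{-\pi^2/2}\approx0.0072$.

*Effects of the control field:* For identical layers at $\Omega=0$, a change of the control field adds the same real number $\Gamma$ to every $\Gamma_j$. By Eq. (4), this replaces $R(\xi)$ by $R(\xi+i\Gamma)$. For any passive $R$ and $\Gamma>0$, shifting the contour in Eq. (5) gives

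$$
E_\Gamma(t)=e^{\Gamma^2/4-\Gamma t}E(t-\Gamma/2),\qquad
\eta(\Gamma)=e^{-\Gamma^2/2}\int e^{-2\Gamma t}|E|^2dt.\tag{9}
$$

Differentiating, we find

$$
s(\Gamma)=\frac12\frac{d\ln\eta}{d\Gamma}.\tag{10}
$$

The GHS is therefore negative exactly when added loss *raises* the reflected power. Equation (10) is a finite-beam form of the relation between absorption and delay in scattering theory [14].

Since $\eta(\Gamma)\le1$, Eq. (9) shows that $|E|^2$ is integrable against every exponential as $t\to-\infty$. Hence $\eta(\Gamma)\to\eta$ and $s(\Gamma)\to s$ as $\Gamma\to0$, where $s=-\infty$ is allowed. The shifted function is analytic across the real axis and has bounded derivatives there. In proving upper bounds, we may thus assume that $R$ has these properties.

*A general inequality:* We use the operator

$$
\mathcal D\varphi(\xi)=\frac1\pi\,{\rm p.v.}\!\int\frac{\varphi(\xi)-\varphi(\xi')}{(\xi-\xi')^2}d\xi'
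=\frac1\pi\,{\rm p.v.}\!\int\frac{\varphi'(\xi')}{\xi-\xi'}d\xi'.\tag{11}
$$

It is symmetric, multiplies Fourier transforms by $|t|$, and equals $-\partial_y$ of the harmonic extension of $\varphi$ at $y=0$.

Let $h>0$ be Lipschitz, piecewise smooth, and equal to 1 outside a bounded interval. Let $O_h$ be the analytic function for which $\ln|O_h|^2$ is the harmonic extension of $\ln h$ (the outer function [15]). Then $|R/O_h|^2$ is bounded and subharmonic, so it lies below the harmonic extension of its boundary values $\rho/h$. Comparing normal derivatives gives

$$
\frac{\partial_y\rho+\rho\,\mathcal D\ln h}{h}\le-\mathcal D\!\left(\frac\rho h\right).
$$

This is a weighted form of the Córdoba-Córdoba inequality [16]. We multiply by $fh/2$, integrate, and use the symmetry of $\mathcal D$. With $u=-\ln h$ and $\sigma=fh$, the result is

$$
\eta s\le\int f\rho\,W\,d\xi,\qquad W=\frac12\mathcal Du-\frac{\mathcal D\sigma}{2\sigma}.\tag{12}
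$$

*Optimal shift at high reflectance:* Take $h=1$. Since $\int\mathcal Df=0$, Eq. (12) becomes $\eta s\le\frac12\int(1-\rho)\mathcal Df$. Fourier transformation gives

$$
\frac{\mathcal Df}{f}=\sqrt{\frac2\pi}\left[e^{\xi^2/2}-\xi\int_0^\xi e^{\tau^2/2}d\tau\right].
$$

The bracket has derivative $-\int_0^\xi e^{\tau^2/2}d\tau$, so its maximum is 1, at $\xi=0$. Therefore $\eta s\le(1-\eta)/\sqrt{2\pi}$, which is the first bound in Eq. (7).

A single cavity saturates this bound. Set $N=1$, $\Delta_1=\Omega=0$, and $\beta=\kappa_e+\Gamma_1$, so that $1-\rho=4\kappa_e\Gamma_1/(\beta^2+\xi^2)$. Let $M(\beta)=\int_0^\infty e^{-\beta\tau-\tau^2/2}d\tau$, which obeys $M'=\beta M-1$. Equations (6) and (10) give

$$
1-\eta=\frac{4\kappa_e\Gamma_1M(\beta)}{\beta},\qquad
\frac{\eta s}{1-\eta}=\frac12\left[\frac1{M(\beta)}-\beta-\frac{\kappa_e}{\Gamma_1\beta}\right].\tag{13}
$$

Together with Eq. (3), the zero of the bracket is the exact condition for the control field to reverse the shift. For $\kappa_e=\beta^3$ and $\beta\to0$, we have $\eta\to1$, and the ratio tends to $1/[2M(0)]=1/\sqrt{2\pi}$. This proves the first part of (ii).

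*Optimal shift at low reflectance:* We construct one trial function $h$ that yields matching upper and lower bounds. Below, $C$ denotes constants independent of $R$ and of a large parameter $K$. The symbol $\asymp$ means that a ratio lies between $1/C$ and $C$.

We begin with the Airy profile. Let $A(t)\propto{\rm Ai}(t-\alpha)$ for $t\ge0$ and $A=0$ for $t<0$, with $\int A^2=1$. It solves $-A''+tA=\alpha A$ for $t>0$. As the ground state, it minimizes $\int(|A'|^2+t|A|^2)$ among normalized functions that vanish for $t\le0$. Define

$$
F(\xi)=\int Ae^{i\xi t}\frac{dt}{\sqrt{2\pi}},\qquad P=|F|^2,\qquad F_0=\frac{A'(0)}{\sqrt{2\pi}}\ne0 .
$$

We then have

$$
-iF'=(\alpha-\xi^2)F-F_0,\qquad \mathcal DP=2F_0\,{\rm Re}\,F.\tag{14}
$$

The first relation is the Fourier transform of the Airy equation. The second is the cosine transform of the following identity for $t>0$:

$$
t\int_0^\infty A(\tau)A(\tau+t)d\tau=\int_0^\infty\big[A(\tau)A''(\tau+t)-A''(\tau)A(\tau+t)\big]d\tau=A'(0)A(t).
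$$

Integration by parts also gives $F\sim-F_0/\xi^2$ and $F'\sim2F_0/\xi^3$ at infinity for $y\ge0$.

The function $F$ has no zeros for $y\ge0$. At a real zero, Eq. (11) would give $\mathcal DP<0$, contrary to Eq. (14). A zero $\xi_0$ with $y>0$ is excluded by the usual minimum-phase argument. Multiplying $F$ by $(\xi-\xi_0^*)/(\xi-\xi_0)$ would preserve the support condition, the norm, and $\int|A'|^2$. It would lower $\int t|A|^2$ by $2\,{\rm Im}\,\xi_0\int P|\xi-\xi_0|^{-2}d\xi$, contrary to minimality.

It follows that $\ln|F|^2$ is the harmonic extension of $\ln P$, so $\frac12\mathcal D\ln P={\rm Re}(-iF'/F)$. Set $d=(\pi K)^{1/3}$ and $p(\xi)=P(\xi/d)/d$. After this rescaling, Eq. (14) gives

$$
\frac12\mathcal D\ln p+\frac{\mathcal Dp}{2p}+\frac{\xi^2}{\pi K}=\frac\alpha d.\tag{15}
$$

The function $p$ is even and positive, with $\int p=1$ and

$$
p\asymp\frac{d^3}{(d+|\xi|)^4},\qquad \left|\frac{p'}p\right|\le\frac{C|\xi|}{d^2+\xi^2},\qquad|\mathcal Dp|\le\frac C{\xi^2}.\tag{16}
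$$

For large $K$, Eq. (16) shows that $p/f$ increases with $|\xi|$. We choose

$$
h=\min\{1,c_Kp/f\},\qquad c_K=\frac{f(K)}{p(K)}\asymp K^3f(K).\tag{17}
$$

Then $\sigma=c_Kp$ on $I=(-K,K)$, and $\sigma=f\le c_Kp$ outside $I$. Moreover, $u=U-\ln p+V$, where

$$
U=\tfrac12\max(K^2-\xi^2,0),\qquad V=\ln p\big(\max(|\xi|,K)\big).
$$

For $\xi\in I$, put $\nu=\xi/K$ and $\Lambda(\nu)=1-\ln(1-|\nu|)$. The second form of Eq. (11) gives

$$
\tfrac12\mathcal DU=\frac K\pi(1-\nu\,{\rm artanh}\,\nu),\qquad|\mathcal DV|\le\frac{C\Lambda}K .
$$

The estimate holds because $V'=0$ on $I$ and $|V'|\le C/|\xi|$ outside. Combining these with Eq. (15), we obtain on $I$

$$
\frac12\mathcal Du=\mu_K-\frac K\pi T+\frac12\mathcal DV+\frac{\mathcal Dp}{2p},\qquad \mu_K=\frac K\pi-\frac\alpha d,\tag{18}
$$

where $T=\nu\,{\rm artanh}\,\nu-\nu^2\asymp\nu^4\Lambda$.

We now derive the upper bound. The function $c_Kp-\sigma$ is nonnegative and vanishes on $I$, so $\mathcal D\sigma\ge c_K\mathcal Dp$ there. Equations (12) and (18) then give

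$$
W\le\mu_K-\frac K\pi T+\frac{C\Lambda}K\le\mu_K+\frac CK\quad\text{on }I,
$$

since the $T$ term dominates for $|\nu|\ge1/2$. Outside $I$, the nonnegative function $u$ vanishes. Hence $\mathcal Du\le0$ and $fW\le\frac12|\mathcal D\sigma|$ there.

To integrate the last quantity, write $\sigma=\sigma_0+\sigma_1$ with $\sigma_0=\min\{f,f(K)\}$. The Cauchy-Schwarz inequality and Parseval's theorem give

$$
\|\mathcal D\sigma_0\|_1\le C\big(\|\sigma_0\|_2+\|(1+|\xi|)\sigma_0'\|_2\big)\le CK^{3/2}f(K)\le\frac{Cc_K}K .
$$

The remainder $\sigma_1$ equals $c_K[p-p(K)]$ on $I$ and vanishes elsewhere. Therefore

$$
\int_{|\xi|>K}|\mathcal D\sigma_1|\,d\xi\le\frac1\pi\int_I\frac{2K|\sigma_1|}{K^2-\xi^2}\,d\xi\le\frac{Cc_K}K .
$$

Here we used $\int|\sigma_1|\le Cc_K$ for $|\xi|\le K/2$, and $|\sigma_1|\le Cc_KK^{-4}(K-|\xi|)$ on the rest of $I$. Since $\rho\le1$ and $\mu_K>0$, every passive $R$ satisfies

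$$
\eta s\le\left(\mu_K+\frac CK\right)\eta+\frac{Cc_K}K.\tag{19}
$$

For the lower bound, take $R=O_h$, which is passive because $h\le1$. Its derivative is square integrable, and its phase has slope $-\frac12\mathcal Du$. By Eqs. (6) and (16), its reflectance $\eta_K$ and shift obey

$$
\eta_K=\int\sigma=c_K\big[1+O(K^{-2})\big],\qquad\eta_Ks=\frac12\int\sigma\,\mathcal Du.\tag{20}
$$

The region outside $I$ contributes at most $\|f\|_{L^2(|\xi|>K)}\|u'\|_2\le CKf(K)=O(c_K/K^2)$ to the last integral. Inside $I$ we insert Eq. (18). Equation (16) gives

$$
\int_Ip=1-O(K^{-2}),\qquad\int_IpT=O(K^{-2}),\qquad\int_Ip\Lambda=O(1),
$$

as well as $\int_I\mathcal Dp=-\int_{|\xi|>K}\mathcal Dp=O(1/K)$. Hence $s=\mu_K+O(1/K)$.

This matches Eq. (19) at $\eta=\eta_K$, so

$$
s_*(\eta_K)=\frac K\pi-\frac{\alpha}{(\pi K)^{1/3}}+O(1/K).
$$

The reflectance $\eta_K\asymp K^3e^{-K^2/2}$ is continuous in $K$ and thus takes every sufficiently small value. Inverting it gives $K=\ell+3\ell^{-1}\ln\ell+O(1/\ell)$. This proves Eq. (8).

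*Extension to all reflectances:* The second bound in Eq. (7) follows from Eq. (19) by a tensor-power argument [17]. For large $K$, Eq. (19) implies

$$
\frac12\int f\,\partial_y\rho\le\frac K\pi\int f\rho+CK^2f(K).\tag{21}
$$

Take $n$ independent variables $\xi_j$, each with density $f$. Write $\xi_j=\xi/\sqrt n+\zeta_j$ with $\sum_j\zeta_j=0$. Then $\xi$ also has density $f$ and is independent of the $\zeta_j$.

For fixed real $\zeta_j$, the product $\prod_jR(\xi/\sqrt n+\zeta_j)$ is a passive function of $\xi$. We apply Eq. (21) to it and average over the $\zeta_j$. By Eq. (6), the integral on the right becomes $\eta^n$ and the left side becomes $\sqrt n\,\eta^ns$. Thus

$$
\sqrt n\,s\le\frac K\pi+CK^2f(K)\,\eta^{-n}.
$$

For $K=\sqrt n\,\ell+1$, the last term is at most $CK^2e^{-\sqrt n\ell}$. Dividing by $\sqrt n$ and letting $n\to\infty$ gives $s\le\ell/\pi$. This completes (i) and (ii).

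*Effects of the number of cavities:* To prove (iii), choose a passive $R$ with reflectance $\eta$ and with $s$ close to $s_*(\eta)$. The function $Y=(1-R)/(1+R)$ has nonnegative real part for $y>0$. By the Herglotz representation [15],

$$
Y(\xi)=iY_0+\int_{\mathbb R\cup\{\infty\}}\frac{i(1+\omega\xi)}{\xi-\omega}\,d\varrho(\omega),
$$

with $Y_0$ real and $\varrho$ a finite positive measure. We approximate $\varrho$ by point masses, and the resulting imaginary constant by one distant pole. Then $Y$ is a locally uniform limit, for $y>0$, of sums

$$
Y_N=\sum_{n=1}^N\frac{i\,r_n}{\xi-\omega_n},\qquad r_n>0,\tag{22}
$$

with distinct real $\omega_n$.

Set $\kappa_e=\sum_nr_n$. There is a real symmetric tridiagonal matrix with eigenvalues $\omega_n$ whose normalized eigenvectors have squared first components $r_n/\kappa_e$ [18]. We take its diagonal entries as the $\Delta_j$ and its off-diagonal entries as the $J_j$. At $\Omega=0$, we give all layers the same small loss $\Gamma>\kappa_a$ by choosing

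$$
|G_j|^2=\gamma_b\left(\frac{g_{ma}^2}{\Gamma-\kappa_a}-\kappa_m\right).\tag{23}
$$

The continued fraction for $1/Z$ is the first diagonal element of the resolvent of this matrix. Hence $\kappa_e/Z=Y_N(\xi+i\Gamma)$.

As $N\to\infty$, the reflection coefficient of the stack and its derivative converge on the real axis to those of $R(\xi+i\Gamma)$. They are bounded by $1$ and, by Cauchy's estimate, by $1/\Gamma$. Dominated convergence in Eq. (6), followed by $\Gamma\to0$ in Eq. (9), proves (iii).

The same device also reverses the shift. A strong control field reduces the loss toward $\kappa_a$. When this is negligible, $R$ has unit modulus and increasing phase, so the GHS is positive with $\eta=1$.

Two cavities already exceed half a waist. For $\Delta_j=\Omega=0$, choose

$$
\kappa_e=\beta-\tfrac{\sqrt3}2,\quad\Gamma_2=\frac{\beta^2-2}{2\kappa_e},\quad\Gamma_1=\beta+\tfrac{\sqrt3}2-\Gamma_2,\quad J_1^2=1+\tfrac{\beta^2}2-\Gamma_1\Gamma_2 .
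$$

Equation (4) then gives $R=(2-\xi^2-i\sqrt3\,\xi)/(\beta-i\xi)^2$. The numerator has squared modulus $Q=\xi^4-\xi^2+4$ and phase slope $-\sqrt3(2+\xi^2)/Q$. The denominator adds a slope of at most $2/\beta$.

The difference $2(2+\xi^2)-Q=3\xi^2-\xi^4$ has zero mean under $f$ and changes sign once as $|\xi|$ grows. Its mean with the decreasing weight $(\beta^2+\xi^2)^{-2}$ is therefore positive. Using this in Eq. (6), and Jensen's inequality for $\eta$, we find

$$
s\ge\frac{\sqrt3}2-\frac2\beta,\qquad\eta\ge\frac6{(\beta^2+8/3)^2}.\tag{24}
$$

For $\beta=10$, the parameters are $(\kappa_e,\Gamma_1,\Gamma_2,J_1)\approx(9.13,5.50,5.36,4.64)$. They give $s>0.66$ with $\eta>5.6\times10^{-4}$.

To indicate the scales, take $w=1$ m and $v=c/\sqrt2$, so that $v/w\approx2\pi\times34$ MHz. We use the rates $\kappa_a=2\pi\times2.1$ MHz, $\kappa_m=2\pi\times0.1$ MHz, and $\gamma_b=2\pi\times150$ Hz of Ref. [5], and assume a layer coupling $g_{ma}=2\pi\times10$ MHz. Equation (23) then requires $|G_j|\approx2\pi\times8$ kHz.

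*Effects of the layer structure:* Finally, we remove the coupled-mode approximation from the upper bound. Consider nonmagnetic layers in $0<x<D$ with bounded permittivity $\epsilon(x)$ and ${\rm Im}\,\epsilon\ge0$, backed by vacuum or by a perfect conductor. This class contains the three-layer model of Ref. [5] whenever its effective permittivity is passive. In particular, it contains the resonant case, where that permittivity is real.

The TE field $\mathcal E(x)e^{ikz}$ obeys $\mathcal E''+(k_0^2\epsilon-k^2)\mathcal E=0$. For $x<0$ it equals $e^{iqx}+Re^{-iqx}$, with $q^2=k_0^2-k^2$. Fix $0<B<\min(k_c,k_0-k_c)$. For $|{\rm Re}\,k-k_c|\le B$ and ${\rm Im}\,k\le0$, we have ${\rm Re}\,q^2>0$ and ${\rm Im}\,q^2\ge0$. The wave equation gives

$$
{\rm Im}(\mathcal E^*\mathcal E')_{x=0}={\rm Im}(\mathcal E^*\mathcal E')_{x=D}+\int_0^D\big(k_0^2\,{\rm Im}\,\epsilon+{\rm Im}\,q^2\big)|\mathcal E|^2dx\ge0 .
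$$

The left side equals $(1-|R|^2)\,{\rm Re}\,q+2\,{\rm Im}\,q\,{\rm Im}\,R$. Consequently,

$$
|R|\le1+\frac{2\,{\rm Im}\,q}{{\rm Re}\,q}\le1+\frac{Cy}{k_0w}\qquad(|{\rm Re}\,\xi|\le Bw,\ y\ge0).\tag{25}
$$

Here $C$ depends only on $\theta$ and $B/k_0$, and not on the structure. The bound also excludes poles of $R$ in this region.

The beam must be cut off before normal and grazing incidence. We therefore replace $\sqrt f$ in Eq. (5) by $\sqrt{f(\xi)}-\sqrt{f(Bw)}$ for $|\xi|\le Bw$, and by zero elsewhere. Take any sequence of structures and beams with $k_0w\to\infty$, fixed $\theta$ and $B/k_0$, and reflectances $\eta_w\to\eta\in(0,1)$. Statement (iv) is that $\limsup s_w\le s_*(\eta)$.

A constant $R$ shows that $s_*\ge0$. Passing to a subsequence, we may thus assume that $s_w\ge0$ and that $s_w$ tends to its upper limit. We deform the integration path into the other three sides of a rectangle of height 1. On the vertical sides the spectrum is $O(y)$, with a coefficient that vanishes as $Bw\to\infty$. Equation (25) then gives $|E_w(t)|\le C/(1+t^2)$ for $t\le0$, while the undeformed integral gives $|E_w|\le C$ for all $t$.

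By Montel's theorem and Eq. (25), a further subsequence of the $R_w$ converges, locally uniformly for $y>0$, to a passive $R$. The deformed integral shows that $E_w(t)\to E(t)$ for every $t$. Since $s_w\ge0$,

$$
\int_0^\infty t|E_w|^2dt\le\int_{-\infty}^0|t||E_w|^2dt\le C .
$$

No power can therefore escape to $t=+\infty$, and $R$ has reflectance $\eta$. Dominated convergence for $t<0$ and Fatou's lemma for $t>0$ give $\lim s_w\le s\le s_*(\eta)$. This proves (iv).

## IV. CONCLUSION

We have derived sharp limits on the negative GHS of a Gaussian beam at a given reflectance. At high reflectance, the optimum is $w(1-\eta)/\sqrt{2\pi}$ to leading order, and one magnomechanical cavity attains it. At low reflectance, it grows as $(w/\pi)\sqrt{2\ln(1/\eta)}$, with the corrections given in Eq. (8). Stacks of driven cavities approach the optimum at every reflectance. Half a waist is thus not a fundamental limit, but a backward shift of $s$ waists leaves at most a fraction $e^{-\pi^2s^2/2}$ of the power.

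We have no closed form for $s_*$ at intermediate reflectance. The results concern the centroid, and the reflected profile is in general not Gaussian. Attainability was proved in the coupled-mode model and requires designed mirrors and low intrinsic photon loss. Gain, TM polarization, and media that support backward waves are not covered by the multilayer bound. Magnons or phonons that carry energy against the probe would evade its assumptions, and may offer a route to larger negative shifts at high reflectance.

## REFERENCES

[1] X. Zhang, C.-L. Zou, L. Jiang, and H. X. Tang, Sci. Adv. **2**, e1501286 (2016).

[2] X. Zuo *et al.*, New J. Phys. **26**, 031201 (2024).

[3] F. Goos and H. Hänchen, Ann. Phys. (Leipzig) **436**, 333 (1947).

[4] K. Artmann, Ann. Phys. (Leipzig) **437**, 87 (1948).

[5] M. Waseem, M. Irfan, and S. Qamar, "Magnomechanically controlled Goos-Hänchen shift in cavity QED," arXiv:2310.19111.

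[6] S. Fahad and G. Xianlong, arXiv:2511.20262.

[7] S. Fahad and G. Xianlong, arXiv:2608.21795.

[8] T. Tamir and H. L. Bertoni, J. Opt. Soc. Am. **61**, 1397 (1971).

[9] J. B. Götte and M. R. Dennis, "Limits to superweak amplification of beam shifts," arXiv:1303.5038.

[10] L. Berguiga *et al.*, arXiv:2510.10788.

[11] M. Kitano, T. Nakanishi, and K. Sugiyama, IEEE J. Sel. Top. Quantum Electron. **9**, 43 (2003).

[12] B. Macke, B. Ségard, and F. Wielonsky, "Optimal superluminal systems," arXiv:physics/0503055.

[13] M. Kandic and G. E. Bridges, Prog. Electromagn. Res. **134**, 227 (2013).

[14] E. Doron, U. Smilansky, and A. Frenkel, Phys. Rev. Lett. **65**, 3072 (1990).

[15] J. B. Garnett, *Bounded Analytic Functions* (Springer, New York, 2007).

[16] A. Córdoba and D. Córdoba, Proc. Natl. Acad. Sci. USA **100**, 15316 (2003).

[17] T. Tao, *Structure and Randomness* (American Mathematical Society, Providence, 2008).

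[18] C. de Boor and G. H. Golub, Linear Algebra Appl. **21**, 245 (1978).
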